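\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\lp}[1]{{}^{\perp}#1}

\newtheorem{therm}{Theorem}[section]
\newtheorem{defin}[therm]{Definition}
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Reordering filtrations and mutation of simple-minded systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\s$ be a simple-minded system in a Hom-finite Krull-Schmidt triangulated category with Serre functor $\nu$. Dugas proved that the left and right mutations of $\s$ at a subset $\X$ stable under $\nu\circ[1]$ are again simple-minded systems. We give a short proof from the axioms of a triangulated category. To show that the left mutation generates, we filter an arbitrary object by the mutated bricks together with $\X[-1]$, and move the factors from $\X[-1]$ to the end of the filtration. Serre duality enters only through the equality $\X^{\perp}[1]=\lp{\X}$, and under this hypothesis the theorem holds in every triangulated category.
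\end{abstract}

\maketitle

\section{Introduction}

The conjecture of Auslander and Reiten on the number of nonprojective simple modules of stably equivalent algebras \cite{ARS} raises the problem of recognizing simple modules from inside a stable category. This problem led Pogorza\l y to systems of orthogonal bricks \cite{Pog}, and Koenig and Liu to {\it simple-minded systems} \cite{KL}. In a triangulated category $\T$, the latter are the sets of orthogonal bricks from which every object can be built by finitely many extensions. Dugas found a way of producing new simple-minded systems from old ones, parallel to the mutation of simple-minded collections of Koenig and Yang \cite{KY}. His main theorem \cite[Theorem 4.2]{Dug} says that if $\T$ has a Serre functor $\nu$, and $\X$ is a subset of a simple-minded system $\s$ with $\nu(\X[1])=\X$, then the mutations $\mu^+_{\X}(\s)$ and $\mu^-_{\X}(\s)$ are simple-minded systems. Our purpose is to give a simpler proof of this theorem.

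The difficulty is to show that the mutation generates $\T$. The two earlier proofs known to us both work in the subcategory $\lp{\X}\cap\X^{\perp}$. Dugas follows a filtration of an object of this subcategory through the mutation operator. As that operator is not exact, he needs a sequence of lemmas comparing minimal approximations \cite[Lemmas 4.3, 4.4, 4.6, 4.7, 4.9 and 4.10]{Dug}. Broomhead, Coelho Sim\~oes, Pauksztello and Woolf \cite{BCPW} instead view mutation as the suspension of a new triangulated structure on $\lp{\X}\cap\X^{\perp}$. Their proof rests on the reduction theory of Coelho Sim\~oes and Pauksztello \cite{CSP}, in which that structure is constructed, its axioms are verified, and its simple-minded systems are matched with those of $\T$ containing $\X$. It also covers $w$-simple-minded systems for $w\geq 2$, which we do not consider. J\o rgensen's approach through abelian subcategories \cite{Jor} applies only for $w\geq 2$.

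In the proof below, only the objects of $\s$ are ever mutated. Write $\F(-)$ for closure under extensions and put $\R=\mu^+_{\X}(\s)$. The triangles defining $\R$ show at once that $\R\cup\X[-1]$ generates $\T$. Since $\X$ is part of the set of orthogonal bricks $\R$, a factor from $\X[-1]$ either cancels against a factor from $\R$ or can be moved past it. Hence
$$\T=\F(\R)*\F(\X[-1]).$$
Objects of $\X^{\perp}$ have no nonzero maps to $\X[-1]$, so they lie in $\F(\R)$, and then so does all of $\T=\F(\X)*\X^{\perp}$. This argument needs neither the Krull-Schmidt property nor a ground field. The condition $\nu(\s[1])=\s$, a standing assumption in \cite[Section 4]{Dug}, is not used either.

The preparatory steps are adapted from \cite{Dug}, and are proved here in full. Lemma 2.2 is Dugas's Lemma 2.6. Proposition 3.1 is the induction behind his Theorem 3.3, arranged so that it also gives his Lemma 2.7 and what we need of his Lemma 4.6. The computation in Proposition 4.4 is that of his Proposition 4.8. Reordering the factors of a filtration is a familiar device for simple-minded collections, and it appears for $w$-orthogonal collections with $w\geq 2$ in \cite[Lemma 2.7]{CSP}. Our contribution is to apply it to $\R\cup\X[-1]$, and to see that this settles generation.

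Section 2 contains the one lemma on filtrations that we need, and Section 3 derives the torsion pairs from it. The theorem is stated and proved in Section 4. Section 5 gives two examples concerning its hypothesis.

Throughout, $\T$ is an arbitrary triangulated category with suspension $[1]$, and $\T(M,N)$ is the group of morphisms from $M$ to $N$. Triangles are always distinguished. Classes of objects are identified with full subcategories, and are compared up to isomorphism.

\section{Filtration subcategories}

For $\C,\D\subseteq\T$, let $\C*\D$ consist of the objects $M$ admitting a triangle $C\to M\to D\to C[1]$ with $C\in\C$ and $D\in\D$. We omit the braces when a class has a single object. For a map $f:M\to N$, let $K(f)$ be its cocone, defined up to isomorphism by a triangle $K(f)\to M\stackrel{f}{\to}N\to K(f)[1]$. We use the octahedral axiom in two standard forms: the operation $*$ is associative \cite[Lemme 1.3.10]{BBD}, and composable maps $u,v$ give a triangle
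\begin{equation}\label{oct}
K(u)\longrightarrow K(vu)\longrightarrow K(v)\longrightarrow K(u)[1].
\end{equation}

Let $(\C)_n$ be the $*$-product of $n$ copies of $\C\cup\{0\}$, with $(\C)_0=\{0\}$. By associativity, $\F(\C)=\bigcup_{n\geq 0}(\C)_n$ is closed under extensions. We put
$$\C^{\perp}=\{M\in\T\mid\T(\C,M)=0\},\qquad \lp{\C}=\{M\in\T\mid\T(M,\C)=0\}.$$
The long exact sequences of a triangle show that these classes do not change when $\C$ is replaced by $\F(\C)$.

\begin{defin}
A set $\R\subseteq\T$ is a set of {\bf orthogonal bricks} if $\T(R,R)$ is a division ring for each $R\in\R$, and $\T(R,R')=0$ for distinct $R,R'\in\R$. It is a {\bf simple-minded system} if moreover $\F(\R)=\T$.
\end{defin}

In particular, a nonzero map between members of a set of orthogonal bricks is invertible. Both notions are unchanged on passing to $\T^{\mathrm{op}}$.

\begin{lemma}[Cf.\ Lemma 2.6 in \cite{Dug}]\label{cancel}
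Let $\R$ be a set of orthogonal bricks, and let $f:M\to R$ be a nonzero map with $M\in(\R)_n$ and $R\in\R$. Then $n\geq 1$ and $K(f)\in(\R)_{n-1}$.
\end{lemma}

\noindent
{\it Proof.} As $M\neq 0$, we have $n\geq 1$. We argue by induction on $n$. Choose a triangle $R'\stackrel{i}{\to}M\stackrel{p}{\to}M'\to R'[1]$ with $R'\in\R\cup\{0\}$ and $M'\in(\R)_{n-1}$. If $fi\neq 0$, then $fi$ is invertible, so $K(fi)=0$ and \eqref{oct} gives $K(f)\cong K(i)[1]\cong M'$. If $fi=0$, then $f=f'p$ for a nonzero map $f':M'\to R$. By induction, $n\geq 2$ and $K(f')\in(\R)_{n-2}$. Since $K(p)\cong R'$, \eqref{oct} gives $K(f)\in R'*K(f')\subseteq(\R)_{n-1}$. $\Box$

\section{Torsion pairs}

We now apply Lemma \ref{cancel} repeatedly, removing quotients in $\X$ from an object until none is left.

\begin{propos}\label{peel}
Let $\R$ be a set of orthogonal bricks, let $\X\subseteq\R$, and suppose $M\oplus N\in\F(\R)$. Then there is a triangle $A\to M\to B\to A[1]$ such that
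\begin{enumerate}
\item[(a)] $A\in\lp{\X}$, $B\in\F(\X)$ and $A\oplus N\in\F(\R)$;
\item[(b)] if $M[1]\in\lp{\X}$, then $A[1]\in\lp{\X}$.
\end{enumerate}
\end{propos}

\noindent
{\it Proof.} We use induction on $n$, where $M\oplus N\in(\R)_n$. If $M\in\lp{\X}$, as happens when $n=0$, take $A=M$ and $B=0$. Otherwise choose a nonzero map $f:M\to X$ with $X\in\X$, and put $K=K(f)$. The cocone of $(f\ 0):M\oplus N\to X$ is $K\oplus N$, which therefore lies in $(\R)_{n-1}$ by Lemma \ref{cancel}. Let $A\to K\to B'\to A[1]$ be the triangle supplied by induction. Then $M\in K*X\subseteq A*B'*X\subseteq A*\F(\X)$, which gives a triangle satisfying (a).

For (b), assume $M[1]\in\lp{\X}$. For each $X'\in\X$ there is an exact sequence
$$0=\T(M[1],X')\longrightarrow\T(K[1],X')\longrightarrow\T(X,X')\stackrel{-\circ f}{\longrightarrow}\T(M,X').$$
The last map is injective, because $f\neq 0$ and every nonzero map $X\to X'$ is invertible. Thus $K[1]\in\lp{\X}$, and $A[1]\in\lp{\X}$ by induction. $\Box$

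\begin{coro}[Cf.\ Lemma 2.7 and Theorem 3.3 in \cite{Dug}]\label{tors}\mbox{}
\begin{enumerate}
\item[(a)] If $\R$ is a set of orthogonal bricks, then $\F(\R)$ is closed under direct summands.
\item[(b)] If $\X$ is a subset of a simple-minded system, then $\T=\lp{\X}*\F(\X)=\F(\X)*\X^{\perp}$.
\end{enumerate}
\end{coro}

\noindent
{\it Proof.} (a) Take $\X=\R$ in Proposition \ref{peel}. Since $A\in\lp{\R}$ and $A\oplus N\in\F(\R)$, the inclusion $A\to A\oplus N$ is zero. So $A=0$ and $M\cong B\in\F(\R)$.

(b) The first equality is Proposition \ref{peel} with $N=0$. The second is the first one in $\T^{\mathrm{op}}$. $\Box$

\medskip

Thus, in the setting of (b), $(\lp{\X},\F(\X))$ and $(\F(\X),\X^{\perp})$ are torsion pairs in the sense of Iyama and Yoshino \cite{IY}. Let $(\C,\D)$ be either pair. A {\it $(\C,\D)$-triangle} for $M$ is a triangle
$$C\stackrel{f}{\longrightarrow}M\stackrel{g}{\longrightarrow}D\longrightarrow C[1]$$
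with $C\in\C$ and $D\in\D$. It is {\it minimal} if $f$ is right minimal and $g$ is left minimal, that is, if all endomorphisms $\varphi$ of $C$ with $f\varphi=f$ and $\psi$ of $D$ with $\psi g=g$ are invertible. Since $\T(\C,\D)=0$, every map from $\C$ to $M$ factors through $f$, and every map from $M$ to $\D$ factors through $g$. Hence the minimality of either map already determines the triangle up to isomorphism. In particular, a minimal triangle in our sense is the one used in \cite{Dug}, where the condition is placed on $f$.

\section{Mutation of simple-minded systems}

Fix a simple-minded system $\s$ in $\T$ and a subset $\X\subseteq\s$.

\begin{defin}[Definition 4.1 in \cite{Dug}]
For $S_i\in\s\setminus\X$, let $\alpha S_i$ be the first term of the minimal $(\lp{\X},\F(\X))$-triangle for $S_i[-1]$, and let $\beta S_i$ be the third term of the minimal $(\F(\X),\X^{\perp})$-triangle for $S_i[1]$. The {\bf left} and {\bf right mutations} of $\s$ at $\X$ are
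$$\mu^+_{\X}(\s)=\X\cup\{\alpha S_i\mid S_i\in\s\setminus\X\},\qquad
\mu^-_{\X}(\s)=\X\cup\{\beta S_i\mid S_i\in\s\setminus\X\}.$$
\end{defin}

These minimal triangles exist by Lemma \ref{tri} below and its dual. We shall impose the condition
\begin{equation}\label{hyp}
M\in\X^{\perp}\iff M[1]\in\lp{\X}\qquad\mbox{for all } M\in\T.
\end{equation}
Suppose that $\T$ is Hom-finite over a field $k$ and has a Serre functor $\nu$. Writing $(-)^*$ for the $k$-dual, we have
$$\T(X,M)\cong\T(M,\nu X)^*\cong\T(M[1],\nu(X[1]))^*,$$
so \eqref{hyp} holds whenever $\nu(\X[1])=\X$. The following statement therefore contains Dugas's theorem.

\begin{therm}\label{main}
Let $\s$ be a simple-minded system in a triangulated category $\T$, and let $\X\subseteq\s$ satisfy \eqref{hyp}. Then $\mu^+_{\X}(\s)$ and $\mu^-_{\X}(\s)$ are simple-minded systems. In particular, this is so if $\T$ is Hom-finite and Krull-Schmidt with Serre functor $\nu$, and $\nu(\X[1])=\X$.
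\end{therm}

Passing to $\T^{\mathrm{op}}$ interchanges $[1]$ with $[-1]$ and $\X^{\perp}$ with $\lp{\X}$. It thus preserves \eqref{hyp} and interchanges $\alpha$ with $\beta$, so we need only treat $\mu^+_{\X}(\s)$. We first identify the objects $\alpha S_i$ and check orthogonality.

\begin{lemma}\label{tri}
For each $S_i\in\s\setminus\X$ there is a triangle
\begin{equation}\label{mut}
A_i\stackrel{f_i}{\longrightarrow}S_i[-1]\stackrel{g_i}{\longrightarrow}B_i\longrightarrow A_i[1]
\end{equation}
with $A_i,A_i[1]\in\lp{\X}$ and $B_i\in\F(\X)$. It is minimal, so that $A_i\cong\alpha S_i$.
\end{lemma}

\noindent
{\it Proof.} As $S_i\in\lp{\X}$, the triangle is given by Proposition \ref{peel} with $\R=\s$, $M=S_i[-1]$ and $N=0$. If $f_i\varphi=f_i$, then $\varphi-1$ factors through a map $A_i\to B_i[-1]$. If $\psi g_i=g_i$, then $\psi-1$ factors through a map $A_i[1]\to B_i$. Since $\T(A_i[1],B_i)=0$, we get $\varphi=1$ and $\psi=1$. $\Box$

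\begin{propos}\label{orth}
If \eqref{hyp} holds, then $\mu^+_{\X}(\s)$ is a set of orthogonal bricks.
\end{propos}

\noindent
{\it Proof.} By Lemma \ref{tri} and \eqref{hyp}, each $A_i$ lies in both $\lp{\X}$ and $\X^{\perp}$. For $S_i,S_j\in\s\setminus\X$, the triangles \eqref{mut} give exact sequences
\begin{gather*}
\T(A_i,B_j[-1])\longrightarrow\T(A_i,A_j)\stackrel{f_j\circ-}{\longrightarrow}\T(A_i,S_j[-1])\longrightarrow\T(A_i,B_j),\\
\T(B_i,S_j[-1])\longrightarrow\T(S_i[-1],S_j[-1])\stackrel{-\circ f_i}{\longrightarrow}\T(A_i,S_j[-1])\longrightarrow\T(B_i[-1],S_j[-1]).
\end{gather*}
The outer terms of the first vanish because $A_i[1],A_i\in\lp{\X}$. Those of the second vanish because $S_j[-1],S_j\in\X^{\perp}$; for $S_j[-1]$ this is \eqref{hyp} applied to $S_j\in\lp{\X}$. So the relation $f_j\psi=\varphi f_i$ defines an isomorphism $\psi\mapsto\varphi$ from $\T(A_i,A_j)$ to $\T(S_i[-1],S_j[-1])$, and for $i=j$ it respects composition and identities. Hence $\T(A_i,A_j)$ is zero for $i\neq j$ and is a division ring for $i=j$. $\Box$

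\medskip

\noindent
{\it Proof of Theorem \ref{main}.} Let $\R=\mu^+_{\X}(\s)$, a set of orthogonal bricks containing $\X$ by Proposition \ref{orth}. Put
$$\G=\F(\R),\qquad\HH=\F(\X[-1]),\qquad\E=\G*\HH.$$
We must prove that $\G=\T$, and we begin by showing that $\E=\T$.

An object of $\X[-1]*\G$ is the cocone of a map $f:G\to X$ with $G\in\G$ and $X\in\X\subseteq\R$. If $f=0$, this cocone is $G\oplus X[-1]$. If $f\neq 0$, it lies in $\G$ by Lemma \ref{cancel}. Either way it lies in $\G*\HH$. Since $\G$ and $\HH$ are closed under extensions, we obtain
$$\X[-1]*\E\subseteq\G*\HH*\HH=\E\qquad\mbox{and}\qquad\G*\E=\E.$$
Every member of $\s[-1]$ belongs to $\X[-1]$ or, by \eqref{mut}, to $\G$. Therefore $\s[-1]*\E\subseteq\E$. As $0\in\E$, it follows that $\E$ contains $\F(\s[-1])=\T$.

Now let $M\in\X^{\perp}$, and choose a triangle $G\to M\to H\to G[1]$ with $G\in\G$ and $H\in\HH$. By \eqref{hyp} we have $\T(M,\X[-1])=0$, so the map $M\to H$ is zero. Then $M$ is a direct summand of $G$, and $M\in\G$ by Corollary \ref{tors}(a). Thus $\G$ contains $\X^{\perp}$ as well as $\F(\X)$, and Corollary \ref{tors}(b) gives $\T=\F(\X)*\X^{\perp}\subseteq\G$. $\Box$

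\section{Examples}

The following examples, which play no part in the proof, illustrate condition \eqref{hyp}.

\medskip

\noindent
{\bf Example 1.} {\it Mutation without a ground field.} Let $\T$ be the stable category of finitely generated modules over a quasi-Frobenius ring, with the cosyzygy functor as suspension \cite{Hap}. The nonprojective simple modules form a simple-minded system $\s$. Writing $I(-)$ for injective hulls, we have the Nakayama permutation $\pi(S)=\mathrm{top}\,I(S)$ of $\s$. Let $M$ be a module without nonzero projective summands. No nonzero map in either direction between $M$ and a simple module factors through a projective. Hence $M\in\X^{\perp}$ exactly when $\mathrm{soc}\,M$ has no summand in $\X$, and $M\in\lp{\X}$ exactly when $\mathrm{top}\,M$ has none. The module $M[1]=I(M)/M$ again has no nonzero projective summands, and its projective cover is $I(M)$. Its top is thus obtained by applying $\pi$ to the simple summands of $\mathrm{soc}\,M$. So \eqref{hyp} holds if and only if $\pi(\X)=\X$, and Theorem \ref{main} applies to every such subset.

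\medskip

\noindent
{\bf Example 2.} {\it Condition \eqref{hyp} cannot be omitted.} In the bounded derived category of finite-dimensional vector spaces over a field $k$, take $\s=\{k[n]\mid n\in\mathbb{Z}\}$ and $\X=\{k\}$. Then \eqref{hyp} fails for $M=k[-1]$. We find $\alpha(k[1])=0$, and $\alpha(k[n])=k[n-1]$ for $n\neq 0,1$. So $\mu^+_{\X}(\s)$ contains the zero object, and its extension closure consists of the complexes with no cohomology in degree $1$. Both the brick condition and the generation condition fail.

\end{document}
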